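\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\ext}{\textstyle\bigwedge\nolimits}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\mm{\mathcal{M}}
\def\cc{\mathcal{C}}
\def\jj{\mathcal{J}}
\def\oo{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\XX{\mathcal{X}}
\def\WW{\mathcal{W}}
\def\BB{\mathcal{B}}
\def\RR{\mathcal{R}}
\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\Sp{\mathrm{Sp}}
\def\deldelbar{\partial\overline{\partial}}

\numberwithin{equation}{section}

\begin{document}

\title[Relations among tautological forms]{Relations among tautological forms on the moduli space of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three identities of de Jong compare the $2$-forms obtained from the Abel-Jacobi map and the harmonic volume with those obtained from the Arakelov metric. We consider forms of arbitrary degree. De Jong and van der Lugt showed that all tautological forms are spanned by forms attached to contracted graphs, and found a basis in degree two. We prove that the graph forms of degree $2d$ are linearly independent if and only if $g\geq 3d$. In this range we determine all exact tautological forms. On $\mm_g$ and $\cc_g$ they have as a basis the second variations of explicit higher analogues of the Kawazumi-Zhang invariant. The proof continues the forms holomorphically to pairs of Riemann surfaces and then uses the Magnus representation of the Torelli group.
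\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}\label{intro}

Throughout, $\cc_g^r$ stands for the moduli space of compact Riemann surfaces of genus $g\geq2$ with $r$ marked points, which are allowed to coincide. Thus $\cc_g^0=\mm_g$, and $\cc_g^1=\cc_g$ is the universal curve. Arakelov's Green's function $G$ \cite{ar} metrizes the line bundle $\oo(\Delta)$ of the diagonal in $\cc_g^2$, and we write $h$ for the Chern form. The forms
\[ e^A=h|_\Delta\,,\qquad e_k^A=\int_{\cc_g/\mm_g}(e^A)^{k+1} \]
represent the Euler class $e$ and the Miller-Morita-Mumford classes $e_k$.

Other natural forms come from torus bundles. Let $H_\zz$ be the first homology of a surface of genus $g$. The intersection pairing gives parallel $2$-forms $\omega_0$ on the jacobian bundle $\jj$ and $\omega_1$ on the bundle $\jj_1$ with fiber $\ext^3H_\rr/\ext^3H_\zz$. They can be pulled back along the sections $\kappa(x)=[(2g-2)x-K_C]$ and $\delta(x,y)=[y-x]$ of $\jj$, and along the pointed harmonic volume $I\colon\cc_g\to\jj_1$. Let $a_g=\frac1{2\pi}\int_{\cc_g^2/\mm_g}\log G\;h^2$ be the invariant of Kawazumi \cite{kawpr} and Zhang \cite{zh}. Refining results of Morita and Kawazumi, de Jong proved the following.

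\begin{thm}\label{dejong} (de Jong, \cite[Theorem 1.4]{dj}) As differential forms,
\begin{itemize}
\item[(K1)] $2\,\kappa^*\omega_0=-2g(2g-2)\,e^A-e_1^A$,
\item[(K2)] $12\,I^*\omega_1=-6g\,e^A+e_1^A-2\sqrt{-1}\,\deldelbar\,a_g$,
\item[(K3)] $2\,\delta^*\omega_0=2\,h-p_1^*e^A-p_2^*e^A$.
\end{itemize}
\end{thm}

By the work of Kawazumi and Morita \cite{km} \cite{magnus}, classes of higher degree also have many canonical representatives. In \cite[Remark 9.2]{dj} it is proposed to study their differences. A framework for this was set up by de Jong and van der Lugt \cite{djl} \cite{vdl}. Their rings of \emph{tautological forms} $\RR^*(\cc_g^r)$ are the smallest $\rr$-algebras of forms that contain $h$, and are stable under pullback along the maps that forget, repeat or permute points and under fiber integration along the forgetful maps.

These rings are described by graphs. An \emph{$r$-marked graph} $\Gamma$ is a finite graph, possibly disconnected and with loops and multiple edges, in which $r$ distinct vertices are labeled $1,\ldots,r$. Write $E$ for its set of edges and $U$ for its set of unmarked vertices, and call $d=|E|-|U|$ its \emph{degree}. We give each vertex $i$ a point $x_i$ on the curve, write $h_{ij}$ for the pullback of $h$ along $(x_i,x_j)$, and put
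\begin{equation}\label{alpha}
\alpha_\Gamma=\int_{\cc_g^{r+|U|}/\cc_g^r}\ \prod_{ij\in E}h_{ij}\ \in\RR^{2d}(\cc_g^r)\,.
\end{equation}
We call $\Gamma$ \emph{stable} if all unmarked vertices have valence at least three. A \emph{tadpole} is a trivalent unmarked vertex carrying a loop, and $\Gamma$ is \emph{contracted} if it is stable and has no tadpoles. Graphs are always taken up to isomorphisms preserving the labels.

\begin{thm}\label{djl} (de Jong-van der Lugt, \cite{djl}) The space $\RR^{2d}(\cc_g^r)$ is spanned by the forms $\alpha_\Gamma$ of the contracted $r$-marked graphs of degree $d$. For $d=1$ and $g\geq3$ these forms are a basis. The exact forms in $\RR^2(\mm_g)$ are the multiples of $\sqrt{-1}\,\deldelbar\,a_g$.
\end{thm}

For $d\geq2$ the paper \cite{djl} gives upper bounds for the dimension, and it raises the problems of finding the dimension and of describing the exact forms. We are not aware of later progress on either problem. Our main result finds the precise range in which the graph forms satisfy no relation.

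\begin{thm}\label{main} Let $g\geq2$ and $d,r\geq0$. The forms $\alpha_\Gamma$, where $\Gamma$ runs through the contracted $r$-marked graphs of degree $d$, are a basis of $\RR^{2d}(\cc_g^r)$ if and only if $g\geq3d$.
\end{thm}

In particular, in degrees at most $2g/3$ the ring $\RR^*(\mm_g)$ is the polynomial ring on the connected contracted graphs. For $g<3d$ we do not determine all relations, although Theorem \ref{key} below restricts them.

In cohomology most of these forms collapse. The \emph{type} of $\Gamma$ is the unordered list of its connected components, each recorded only by its set of labels and its first Betti number. For $r\leq1$ let $\overline\Gamma$ be obtained by collapsing a spanning forest of $\Gamma$. Then $\alpha_{\overline\Gamma}$ is a monomial in $e^A$ and the $e_k^A$. In Section \ref{exact} we write down a smooth $(d-1,d-1)$-form $a_\Gamma$, a sum of integrals (\ref{alpha}) with one factor replaced by $\frac1{2\pi}\log G$, such that
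\begin{equation}\label{KGamma}
\alpha_\Gamma=\alpha_{\overline\Gamma}-2\sqrt{-1}\,\deldelbar\,a_\Gamma\,.
\end{equation}
For the theta graph $a_\Gamma$ is $a_g$. Identity (\ref{KGamma}) is an easy extension of \cite[Proposition 5.3]{dj}. What is new is that these secondary terms are independent.

\begin{thm}\label{secondary} Assume that $g\geq3d$.
\begin{itemize}
\item[(i)] A linear combination of the basis forms of Theorem \ref{main} is exact if and only if, for each type, the coefficients of the graphs of that type add up to zero.
\item[(ii)] For $r\leq1$ the exact forms in $\RR^{2d}(\cc_g^r)$ have as a basis the forms $\sqrt{-1}\,\deldelbar\,a_\Gamma$, where $\Gamma$ runs through the contracted graphs of degree $d$ having an edge that is not a loop.
\end{itemize}
\end{thm}

For example, for $g\geq6$ the space $\RR^4(\mm_g)$ has dimension $11$, and its exact forms make up a subspace of dimension $9$. We also obtain the analogue of (K1) and (K2) in degree $2d$. It shows that the powers of (K1) are the only such identities without a secondary term.

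\begin{thm}\label{harmonic} Assume that $g\geq3d$. Let $\varpi$ be a non-zero $\Sp(H_\rr)$-invariant alternating $2d$-form on $\ext^3H_\rr$, viewed as a parallel form on $\jj_1$. Then $I^*\varpi\neq0$, and
\[ I^*\varpi=P(e^A,e_1^A,\ldots,e_d^A)-2\sqrt{-1}\,\deldelbar\,a \]
for a unique weighted homogeneous polynomial $P$ of degree $d$ and a unique linear combination $a$ of the forms $a_\Gamma$ in Theorem \ref{secondary}(ii). One has $a=0$ if and only if $I^*\varpi$ is a multiple of $(\kappa^*\omega_0)^d$.
\end{thm}

Cohomology cannot prove Theorem \ref{main}, since it does not distinguish graphs of the same type. We proceed as follows. By (K3), the graph forms can be expressed through fiber integrals of powers of the derivative of the Abel-Jacobi map. These integrals extend holomorphically to pairs $(X,Y)$ of marked Riemann surfaces. When $Y$ is moved by the Torelli group and $X$ is kept fixed, they change polynomially, and the leading terms are given by the Magnus representation. A relation among forms thus yields an identity in linear algebra. For each stable graph with at most $g$ edges we construct a solution-separating substitution in this identity, that is, one which isolates the coefficient of that graph.

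Some of the ingredients have a history. Holomorphic continuation to pairs of Riemann surfaces was used for determinants of Laplacians by Kim \cite{kim} and McIntyre-Teo \cite{mt}. The fiber integrals just mentioned represent the twisted Morita-Mumford classes of \cite{km}. For the Magnus representation and its twisted intersection form see \cite{moab} \cite{cp}. The Lie elements in Lemma \ref{lie} are analogues of the highest weight vectors found by Asada and Nakamura \cite{an} in the images of the Johnson homomorphisms. The relation that appears for $g<3d$ is the version for forms of Morita's relation \cite{mogen}, which we derive from the jacobian in the manner of Randal-Williams \cite{rw}. \\

\emph{Conventions.---} Moduli spaces are orbifolds. We fix a closed oriented surface $\Sigma$ of genus $g$ with a base point $o$, and put $H=H_1(\Sigma,\CC)$, with intersection form $\pair{\,,}$. We identify $H^*=H^1(\Sigma,\CC)$ with $H$ by Poincar\'e duality when convenient. We identify $H\otimes H$ with $\mathrm{End}(H)$ by $(x\otimes y)(w)=\pair{y,w}x$, and inside $H\otimes H$ we write $x\wedge y=x\otimes y-y\otimes x$. A section $s$ of $\jj$ has a derivative $ds$, which is a $1$-form with values in the local system $H_\rr$, and $2\,s^*\omega_0=\pair{ds,ds}$.

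\section{Graphs and the Abel-Jacobi map}\label{graphs}

In this section we replace $h$ by forms coming from the jacobian, and state the result from which the theorems above will follow. Write $\int_y$ for fiber integration over the point $y$. By \cite[Section 5]{djl} one has
\[ \int_y1=0\,,\quad\int_yh_{xy}=1\,,\quad\int_yh_{yy}=2-2g\,,\quad\int_yh_{xy}h_{yz}=h_{xz}\,,\quad\int_yh_{xy}h_{yy}=h_{xx}\,, \]
where $x=z$ is allowed. These rules remove an unmarked vertex that is a tadpole or has valence at most two. Hence if $\Gamma$ is not contracted, then $\alpha_\Gamma$ is zero or a multiple of the form of a contracted graph with fewer unmarked vertices. This is the reduction behind the first statement of Theorem \ref{djl}.

Now add a base point $x_0$, and let $\xi_i$ be the derivative of the section $[x_i-x_0]$ of $\jj$. Applying (K3) to $\xi_i$, $\xi_j$ and $\xi_i-\xi_j$ gives
\begin{equation}\label{eta}
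\eta_{ij}:=\pair{\xi_i,\xi_j}=h_{0i}+h_{0j}-h_{00}-h_{ij}\,.
\end{equation}
For a stable $r$-marked graph $\Gamma$ of degree $d$ we define $\eta_\Gamma\in\RR^{2d}(\cc_g^{r+1})$ by (\ref{alpha}), with $\eta_{ij}$ in place of $h_{ij}$.

\begin{thm}\label{key} Let $g\geq3$. Suppose that $\sum_\Gamma c_\Gamma\,\eta_\Gamma=0$ on $\cc_g^{r+1}$, where the sum is over the stable $r$-marked graphs of degree $d$. Then $c_\Gamma=0$ for every $\Gamma$ with at most $g$ edges.
\end{thm}

The proof takes up Sections \ref{extension}--\ref{proofkey}. We may assume that $1\leq d\leq g$, and we fix such a relation.

It is useful to write $\eta_\Gamma$ as a contraction of tensors. Let $A$ be a graded-commutative algebra, and regard $H$ as odd. An element $\xi\in A^1\otimes H$ is then even in $A\otimes\ext H$, and we identify $\xi^n/n!$ with the antisymmetric tensor $\xi^{\otimes n}$. Suppose we are given $\xi_1,\ldots,\xi_r\in A^1\otimes H$ and $m=\sum_{n\geq3}m_n$ with $m_n\in A^{n-2}\otimes\ext^nH$. Place $m_n$ at each unmarked vertex of valence $n$, place $\xi_i^n/n!$ at the vertex $i$ if it has valence $n$, and contract along the edges. We use the Koszul sign rule, normalized so that an edge between $\xi$ and $\xi'$ contributes $\pair{\xi,\xi'}$. The result is denoted by $\Gamma(m,\xi)\in A^{2d}$. By Fubini's theorem,
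\begin{equation}\label{fubini}
\eta_\Gamma=\Gamma(m,\xi)\qquad\textrm{for}\qquad m_n=\int_y\xi_y^n/n!\,.
\end{equation}

\section{Holomorphic extension}\label{extension}

Let $\TT$ be the Teichm\"uller space of $(\Sigma,o)$ and $\XX\to\TT$ its universal curve. Let $\tilde\XX$ be the universal covering of $\XX$, with deck group $\pi_1=\pi_1(\Sigma,o)$, and let $\tilde o$ be a lift of the marked section. For a complex manifold $M$ we write $\overline M$ for its conjugate.

For $X\in\TT$ let $F_X\subset H^*$ be the space of holomorphic $1$-forms. For any $X,Y\in\TT$ we have $H^*=F_X\oplus\overline{F_Y}$, because the hermitian form $\sqrt{-1}\int\psi\wedge\bar\psi$ is positive definite on $F_X$ and negative definite on $\overline{F_Y}$. Dually $H=V^+\oplus V^-$, where the Lagrangians $V^+$ and $V^-$ are the annihilators of $\overline{F_Y}$ and $F_X$. For $x\in\tilde X$ and $y\in\tilde Y$ we define $u^+(x)\in V^+$ and $u^-(y)\in V^-$ by
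\[ \psi(u^+(x))=\int_{\tilde o}^x\psi\quad(\psi\in F_X)\,,\qquad\psi'(u^-(y))=\int_{\tilde o}^y\psi'\quad(\psi'\in\overline{F_Y})\,. \]
The map $u=u^++u^-$ is holomorphic on $\tilde\XX\times\overline{\tilde\XX}$ and satisfies $u(\gamma x,\gamma y)=u(x,y)+[\gamma]$. On the diagonal it lifts the Abel-Jacobi map. Hence $\xi=du$ is a closed holomorphic $H$-valued $1$-form on
\[ \WW=(\tilde\XX\times\overline{\tilde\XX})/\pi_1\,, \]
and it extends the derivative of the Abel-Jacobi map.

The fibers of $\WW\to\TT\times\overline\TT$ are aspherical complex surfaces with fundamental group $\pi_1$. If $X$ and $Y$ are represented by complex structures on $\Sigma$, the diagonal is a map from $\Sigma$ to the fiber over $(X,Y)$. It induces the identity on $\pi_1$, so its homotopy class is canonical. A smooth trivialization of $\XX$ gives a smooth family of such cycles, and we define $m_n$ on $\TT\times\overline\TT$ by integrating $\xi^n/n!$ over them. On the diagonal this agrees with (\ref{fubini}).

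\begin{lem}\label{holo} The form $m_n$ is holomorphic. Its value on $n-2$ tangent vectors at $(X,Y)$ may be computed using arbitrary lifts of these vectors to $\WW$, and using any cycle in the canonical homotopy class.
\end{lem}

\begin{proof} Contract $\xi^n$ with lifts of the vectors and restrict to the fiber. The result does not depend on the lifts, since a form of type $(n,0)$ vanishes on any three vectors tangent to a complex surface. It is therefore a holomorphic $2$-form on the fiber, depending $\CC$-linearly on each vector. Such a form is closed, which gives the second assertion. We also see that $m_n$ has type $(n-2,0)$. Being the fiber integral of a closed form it is closed, and hence holomorphic.
\end{proof}

Let $\BB$ be the $r$-fold fiber power of $\tilde\XX$ over $\TT$. By (\ref{fubini}) and the lemma, the pullback of $\eta_\Gamma$ to $\BB$ extends to the holomorphic form $\Gamma(m,\xi)$ on the connected manifold $\BB\times\overline\BB$. A holomorphic form whose pullback to the diagonal vanishes is zero. So our relation gives
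\begin{equation}\label{relation}
\sum_\Gamma c_\Gamma\,\Gamma(m,\xi)=0\qquad\textrm{on }\BB\times\overline\BB\,.
\end{equation}
Given $\gamma_1,\ldots,\gamma_r\in\pi_1$, we pull (\ref{relation}) back to $\TT\times\overline\TT$ by placing the $i$-th marked point at $(\gamma_i\tilde o,\tilde o)$.

\section{Schiffer variations}\label{schiffer}

In this section we evaluate (\ref{relation}) on suitable tangent vectors. Let $\zeta$ be a coordinate on a small disk centered at $P\in X$ and not containing $o$. Regluing the disk by $\zeta\mapsto\zeta+t/\zeta$ gives a family of Riemann surfaces, whose tangent vector $\partial$ at $t=0$ is the Schiffer variation at $P$. The complement of the disk does not change, so over it $\partial$ has a canonical lift. Define the non-zero vector $q\in V^+$ by $\psi(q)=(\psi/d\zeta)(P)$ for $\psi\in F_X$.

\begin{lem}\label{variation} On the canonical lift one has $\xi(\partial)=(f^+(x)+f^-(y))\,q$. Here $f^+$ is meromorphic on $\tilde X$, with only simple poles of residue one above $P$, and $f^-$ is antiholomorphic on $\tilde Y$. Both functions vanish at $\tilde o$, and
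\[ f^\pm(\gamma\,\cdot)=f^\pm\pm\lambda(\gamma)\qquad(\gamma\in\pi_1)\,, \]
where $\lambda\in H^*$ is a universal non-zero multiple of $\pair{q,\cdot}$.
\end{lem}

\begin{proof} Let $c\in H^*$, and write $c(u)=z_t^+(x)+z_t^-(y)$ according to the decomposition of $c$ in $F_{X_t}\oplus\overline{F_Y}$. Near the boundary of the disk $z_t^+=Z_t(\zeta+t/\zeta)$, with $Z_t$ holomorphic on the disk. So the derivative $\dot z^+$ at $t=0$ is meromorphic, with at most simple poles above $P$, of residue $Z_0'(0)=c(q)$. The derivative $\dot z^-$ is antiholomorphic. Both vanish at $\tilde o$, and their periods are opposite because the periods of $c(u)$ are constant.

If $c(q)=0$, the class of $d\dot z^+$ lies in $F_X\cap\overline{F_Y}=0$, so both derivatives vanish. Hence $\xi(\partial)$ is a multiple of $q$, and we obtain $f^\pm$ by taking $c(q)=1$. The class $\lambda$ of $df^+$ lies in $\overline{F_Y}$. For $\psi\in F_X$ the bilinear relations give $\int\lambda\cup\psi=\pm2\pi\sqrt{-1}\,\psi(q)$. For $\psi\in\overline{F_Y}$ both sides of this equation are zero. This determines $\lambda$ as claimed.
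\end{proof}

The conjugate statement holds for a Schiffer variation of $Y$, with $q\in V^-$ and with the poles in $f^-$. As $d\leq g$, we can choose Schiffer variations $\partial_1,\ldots,\partial_d$ of $X$ and $\partial_{d+1},\ldots,\partial_{2d}$ of $Y$ whose vectors $q_1,\ldots,q_{2d}$ are linearly independent. Let $f_s^\pm$ and $\lambda_s$ belong to $\partial_s$. After isotopies we may represent $X$ and $Y$ by complex structures on $\Sigma$ such that a single closed disk $D$ contains $o$ and all the small disks in its interior. Let $\Sigma'$ be the closure of $\Sigma\setminus D$.

Evaluating on the $\partial_s$ turns forms into elements of the exterior algebra $\Theta$ on generators $\theta_1,\ldots,\theta_{2d}$. By Lemma \ref{variation} the marked points contribute
\begin{equation}\label{legs}
\xi_i=\sum_s\lambda_s(\gamma_i)\,\theta_sq_s\,.
\end{equation}
Let $R=\CC[\epsilon_1,\ldots,\epsilon_{2d}]/(\epsilon_1^2,\ldots,\epsilon_{2d}^2)$, with maximal ideal $\fm$. We map $R$ to $\Theta\otimes\ext H$ by $\epsilon_s\mapsto\theta_sq_s$. For a set $S$ of indices, $\epsilon_S$ and $\theta_S$ denote the corresponding products. Put $f^\pm=\sum_s\epsilon_sf_s^\pm$ and $\lambda=\sum_s\epsilon_s\lambda_s$.

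Along the part $\Sigma'$ of the diagonal cycle we have $\xi=du^++du^-+f^++f^-$. The component of $\exp\xi$ of degree two along $\Sigma'$ is $du^+du^-\exp(f^++f^-)$. By Lemma \ref{holo} it follows that
\begin{equation}\label{generating}
\sum_{n\geq2}m_n=(\textrm{integral over }D)+\int_{\Sigma'}\exp(f^+)\,du^+\wedge\exp(f^-)\,du^-\,.
\end{equation}

\section{The Magnus representation}\label{magnus}

We now turn (\ref{relation}) into a statement of linear algebra. Consider any decomposition $H=V^+\oplus V^-$ into Lagrangians, and any linearly independent vectors $q_1,\ldots,q_d\in V^+$ and $q_{d+1},\ldots,q_{2d}\in V^-$. Define $\lambda_s$ from $q_s$ as in Section \ref{schiffer}, and for $x\in H$ put $\hat x=\sum_s\lambda_s(x)\epsilon_s\in\fm$. To $\tau\in\ext^3H$ we attach $N_\tau\in\fm\otimes\mathrm{End}(H)$ by linearity from
\[ N_{x\wedge y\wedge z}=\hat z\;x\wedge y+\hat x\;y\wedge z+\hat y\;z\wedge x\,. \]
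Let $\fg$ be the complex Lie algebra generated by the $N_\tau$. It is nilpotent and finite dimensional. Finally, define the $R$-linear map
\[ \Psi\colon R\otimes H\otimes H\to\Theta\otimes\ext H\,,\qquad x\otimes y\mapsto x^+y^-\,, \]
where $x^+$ and $y^-$ are the components in $V^+$ and $V^-$.

\begin{prop}\label{test} For all such data, all $K\in\exp\fg$ and all $\gamma_1,\ldots,\gamma_r\in H$, one has $\sum_\Gamma c_\Gamma\,\Gamma(m,\xi)=0$ in $\Theta$, where $\xi_i$ is given by (\ref{legs}) and $m=\pm\Psi(K-1)$. The sign is universal.
\end{prop}

\begin{proof} Suppose first that the data come from a pair $(X,Y)$ as in Section \ref{schiffer}. Let $\phi$ be a diffeomorphism of $\Sigma$ that is the identity near $D$ and acts trivially on $H$. We replace $Y$ by $\phi^*Y$. This does not change $V^\pm$, $q_s$, $\lambda_s$, $u^+$ or $f^+$. It replaces $u^-$ and $f^-$ by their pullbacks under the lift of $\phi$ that fixes $\tilde o$. In particular the integral over $D$ in (\ref{generating}) is unchanged.

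Let $L_\pm$ be the local system of free $R$-modules of rank one with character $\exp(\pm\lambda)$. For $\psi\in F_X$ and $\psi'\in\overline{F_Y}$, the forms $\beta_+=\exp(f^+)\psi$ and $\beta_-=\exp(f^-)\psi'$ are closed forms on $\Sigma'$ with values in $L_+$ and $L_-$. By (\ref{generating}), when $\psi$ and $\psi'$ run through bases, the change in $m$ has as its coefficients the integrals
\begin{equation}\label{change}
\int_{\Sigma'}\beta_+\wedge(\phi^*\beta_--\beta_-)\,.
\end{equation}

Cut $\partial\Sigma'$ into two arcs $J_+$ and $J_-$, and put $M_\pm=H^1(\Sigma',J_\pm;L_\pm)$. This is the module of crossed homomorphisms on the free group $\pi_1(\Sigma')$, so it is free of rank $2g$ over $R$, with reduction $H^*$ modulo $\fm$. The cup product $B\colon M_+\times M_-\to R$ reduces to the intersection form. Since $\phi$ is the identity near the boundary, (\ref{change}) does not change if exact forms are added to $\beta_\pm$. So we may assume that $\beta_\pm$ vanishes near $J_\pm$, and then (\ref{change}) equals
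\[ B\big([\beta_+],(\phi^*-1)[\beta_-]\big)\,. \]
The classes $[\beta_+]$ and $[\beta_-]$ reduce to $\psi$ and $\psi'$.

We compute the action of $\phi$ on $M_-$ to first order. A crossed homomorphism $c\in M_-$ satisfies
\[ c(\gamma\gamma'\gamma^{-1}\gamma'^{-1})\equiv\lambda(\gamma')c(\gamma)-\lambda(\gamma)c(\gamma')\pmod{\fm^2}\,,\qquad c(\phi(\gamma))-c(\gamma)=c(\phi(\gamma)\gamma^{-1})\,. \]
By Johnson \cite{jo}, the class of $\phi(\gamma)\gamma^{-1}$ in $\ext^2H_\zz$ is the contraction of $[\gamma]$ with an element $\tau(\phi)\in\ext^3H_\zz$, and every element of $\ext^3H_\zz$ arises from some $\phi$. Combining these facts we find
\[ \phi^*\equiv1\pm N_{\tau(\phi)}\pmod{\fm^2}\,. \]
Hence for given $\tau_1,\ldots,\tau_l\in\ext^3H_\zz$ there are $\phi_j$ with $\log\phi_j^*\equiv N_{\tau_j}$ modulo $\fm^2$.

Take $\phi=\phi_l^{n_l}\cdots\phi_1^{n_1}$ with $n_j\in\zz$, so that $\phi^*=\exp(n_1\log\phi_1^*)\cdots\exp(n_l\log\phi_l^*)$. For $S\neq\emptyset$ the coefficient of $\theta_S$ in $m$ is then a polynomial in the $n_j$ of degree at most $|S|$. To find its part of degree $|S|$ we may replace $B$ and $[\beta_\pm]$ by their reductions, and $\log\phi_j^*$ by $N_{\tau_j}$. That part is therefore the coefficient of $\theta_S$ in $\pm\Psi(K-1)$, where
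\begin{equation}\label{product}
K=\exp(n_1N_{\tau_1})\cdots\exp(n_lN_{\tau_l})\,.
\end{equation}
The coefficient of $\theta_s$ in $\xi_i$ is linear in the homology class of $\gamma_i$. Thus the coefficient of $\theta_1\cdots\theta_{2d}$ in (\ref{relation}) is a polynomial of degree at most $2d$ in the $n_j$ and the $\gamma_i$. It vanishes at all integral points, so it is zero. The vanishing of its part of degree $2d$ is the asserted identity for $K$ as in (\ref{product}), now with $n_j\in\CC$ and $\gamma_i\in H$.

Next we pass to arbitrary data. Let $\mathcal D$ be the variety of pairs consisting of a Lagrangian $V$ and $d$ independent vectors in $H/V$. The group $\Sp(H)$ acts transitively on $\mathcal D$. Our data amount to two points of $\mathcal D$ with transverse Lagrangians, namely $(V^-;q_1,\ldots,q_d)$ and $(V^+;q_{d+1},\ldots,q_{2d})$. In the geometric case the first point depends only on $X$ and its Schiffer variations, and the second only on $Y$ and its Schiffer variations. Changing the two markings independently moves these points by arbitrary elements of $\Sp(H_\zz)$, which is Zariski dense in $\Sp(H)$. For fixed $\tau_j$, $n_j$, $\gamma_i$ the identity is a Zariski closed condition on the data. So it holds for all data.

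Finally, the products (\ref{product}) form the group generated by the one-parameter subgroups of a generating set of $\fg$. This group is $\exp\fg$.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{proofkey}

We need a supply of elements of $\fg$ and a combinatorial lemma. For fixed $k\geq1$ write $x*y=x\otimes y+(-1)^ky\otimes x$, and put
\begin{equation}\label{Dk}
D_k(x,y,z)=\hat z^k\;x*y-\hat z^{k-1}\hat y\;x*z-\hat z^{k-1}\hat x\;z*y+\hat z^{k-2}\hat x\hat y\;z*z\,.
\end{equation}
For $k=1$ the last term is zero and $D_1(x,y,z)=N_{x\wedge y\wedge z}\in\fg$.

\begin{lem}\label{lie} If $x,y$ are linearly independent and $x,y,z$ are pairwise orthogonal, then $D_k(x,y,z)\in\fg$.
\end{lem}

\begin{proof} As $g\geq3$, by continuity we may assume that $x,y,z$ are linearly independent. Choose $w$ orthogonal to $y$ and $z$ with $\pair{x,w}=1$. We claim that
\[ D_k(x,y,z)=(\mathrm{ad}\,N_{w\wedge x\wedge z})^{k-1}N_{x\wedge y\wedge z}\,. \]
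It suffices to check this with $R$ replaced by the symmetric algebra of $H$, where we may invert $\hat z$. For $a\in z^\perp$ put $a'=a-(\hat a/\hat z)z$. Then for $a,b\in z^\perp$ we have $\pair{a',b'}=\pair{a,b}$ and $N_{a\wedge b\wedge z}=\hat z\;a'\wedge b'$. Further,
\[ [w'\wedge x',\,x'\otimes y']=x'\otimes y'\,,\qquad[w'\wedge x',\,y'\otimes x']=-y'\otimes x'\,. \]
So the right hand side of the claim equals $\hat z^k\,x'*y'$, which expands to (\ref{Dk}).
\end{proof}

A \emph{threading} of a stable graph is a choice of two half-edges at each unmarked vertex. The chosen half-edges are called \emph{threaded} and all other half-edges \emph{free}. An edge is \emph{mixed} if exactly one of its halves is threaded.

\begin{lem}\label{thread} Every stable graph has a threading such that:
\begin{itemize}
\item[(a)] both halves of a loop are threaded if and only if the loop is at a tadpole;
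\item[(b)] no vertex carries both a threaded half of a mixed non-loop edge and a free half of a mixed non-loop edge.
\end{itemize}
Moreover, the half-edges can be given signs so that the two halves of each edge, and the two threaded half-edges at each unmarked vertex, have opposite signs.
\end{lem}

\begin{proof} An unmarked vertex that is not a tadpole meets at least two distinct edges, so threadings with (a) exist. Take one with the least number of mixed edges. If (b) failed at a vertex, exchanging the roles of the two half-edges in question would preserve (a) and remove two mixed edges. So (b) holds. Joining the two threaded half-edges at each unmarked vertex arranges the edges into paths and cycles. Orienting these gives the signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}] Suppose that the theorem fails. Among the graphs with non-zero coefficient let $\Gamma$ have the fewest edges, and hence the fewest unmarked vertices. Then $\Gamma$ has at most $g$ edges. Choose a threading and signs as in Lemma \ref{thread}. Write $\bar a$ for the half-edge opposite to $a$, and $S_v$ for the set of free half-edges at a vertex $v$.

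\emph{Step 1: the data.} Since $|E|\leq g$, we can choose $V^\pm$ and attach to each half-edge $a$ a vector $x_a$, lying in $V^+$ or $V^-$ according to the sign of $a$, such that $\pair{x_a,x_{\bar a}}=1$ for positive $a$ and $\pair{x_a,x_b}=0$ for $b\neq\bar a$. There are $|E|-|U|=d$ free half-edges of each sign. We use them as the indices $s$, and put $q_s=x_s$. Then $\hat x_a$ is a non-zero multiple of $\epsilon_{\bar a}$ if $\bar a$ is free, and is zero otherwise. For free $s$ let $z_s$ be the multiple of $x_{\bar s}$ with $\hat z_s=\epsilon_s$.

For a marked vertex $i$ take $\gamma_i=\sum_{s\in S_i}z_s$, so that $\xi_i=\sum_{s\in S_i}\theta_sx_s$. For an unmarked vertex $v$ let $x\in V^+$ and $y\in V^-$ be the vectors of its threaded half-edges, and let $k=|S_v|\geq1$. Define $D_v$ as the coefficient of $\prod_{s\in S_v}t_s$ in
\[ D_k\Big(x,y,\sum_{s\in S_v}t_sz_s\Big)\,. \]
The $z_s$ are orthogonal to $x$ and $y$. If $k\geq2$ then $\pair{x,y}=0$ by (a). Hence $D_v\in\fg$ by Lemma \ref{lie}. Note that $D_v$ is homogeneous of degree $k$ in the $\epsilon_s$, and that it involves $\epsilon_s$ only if $s\in S_v$ or if $\bar s$ is a threaded half-edge at $v$.

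\emph{Step 2: the coefficient of $\epsilon_{S_v}$ in $D_v$.} Let $j\leq2$ be the number of mixed loops at $v$. The factor $\hat x$ in (\ref{Dk}) contributes to this coefficient only if $x$ belongs to a mixed loop. In that case the other half $s$ of the loop lies in $S_v$, and $\hat x\,z_s=\epsilon_s\,x$. The same holds for $y$. From (\ref{Dk}) we thus find that the coefficient is $b_v\;x*y$, where
\[ b_v=\begin{cases}k!&\textrm{if }j=0\,,\\ k!-(k-1)!&\textrm{if }j=1\,,\\ k!-2(k-1)!+(1+(-1)^k)(k-2)!&\textrm{if }j=2\,.\end{cases} \]
By (a) we have $k\geq2$ if $j\geq1$, so $b_v>0$ in all cases. Also $\Psi(x*y)=xy$.

\emph{Step 3: reduction to linear terms.} Apply Proposition \ref{test} with $K=\exp(\sum_{v\in U}\rho_vD_v)$, and take the coefficient of $\prod_v\rho_v$. As $m$ has no constant term in the $\rho_v$, graphs with more than $|U|$ unmarked vertices do not contribute. Graphs with fewer do not occur in the relation. For a graph $\Gamma'$ with exactly $|U|$ unmarked vertices we obtain a sum over the valence preserving bijections $\sigma$ from its unmarked vertices to $U$. The summand is the contraction along $\Gamma'$ with the tensor $\pm\Psi(D_{\sigma(w)})$ placed at $w$.

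We claim that in each summand only the $\epsilon_{S_v}$-term of $D_v$ matters. If $v$ carries no threaded half of a mixed non-loop edge, then $D_v$ involves only the $k$ variables indexed by $S_v$, so it has no other term. Otherwise, by (b), for each $s\in S_v$ the half-edge $\bar s$ is either free or attached to $v$. So $\epsilon_s$ occurs in no other $D_w$, and $\theta_s$ occurs in no $\xi_i$. The summand is a multiple of $\theta_1\cdots\theta_{2d}$, so $D_v$ has to supply all $\epsilon_s$ with $s\in S_v$. As $D_v$ has degree $|S_v|$, the claim follows.

\emph{Step 4: the contraction.} By Steps 2 and 3 we may replace $\Psi(D_v)$ by a non-zero multiple of $\theta_{S_v}\prod_{a\textrm{ at }v}x_a$. Adjoin to $\Theta$ an odd generator $\theta_a$ for each threaded half-edge, and for every vertex $v$ put
\[ \zeta_v=\sum_{a\textrm{ at }v}\theta_ax_a\,. \]
For a marked vertex $\zeta_i=\xi_i$. For an unmarked vertex of valence $n$, multiplying its tensor by the two new generators at $v$ gives a non-zero multiple of $\zeta_v^n/n!$. Extend $\sigma$ by the identity on the marked vertices. After multiplication by all new generators, the summand of $\sigma$ becomes
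\[ C\prod_{vw\in E(\Gamma')}\pair{\zeta_{\sigma(v)},\zeta_{\sigma(w)}}\,, \]
where $C\neq0$ depends neither on $\sigma$ nor on $\Gamma'$.

For an edge $\ell$ of $\Gamma$ with positive half $a$ put $\vartheta_\ell=\theta_a\theta_{\bar a}$. These elements commute and have square zero. The pairing $\pair{\zeta_v,\zeta_w}$ is the sum of the $\vartheta_\ell$ over the edges joining $v$ and $w$, doubled if $v=w$. Since $\Gamma'$ and $\Gamma$ have equally many edges, the product above is a non-negative multiple of $\prod_\ell\vartheta_\ell$. The multiple is positive exactly when $\sigma$ extends to an isomorphism from $\Gamma'$ to $\Gamma$. So only $\Gamma'=\Gamma$ contributes, and its contribution is non-zero. This gives $c_\Gamma=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

For a stable $r$-marked graph $\Gamma$, let $\Gamma^\flat$ be obtained by deleting the loop at each tadpole and merging all tadpoles into one new marked vertex $0$. This vertex is isolated if there are no tadpoles. Then $\Gamma\mapsto\Gamma^\flat$ is a degree preserving bijection from the stable $r$-marked graphs to the contracted graphs with marked vertices $0,\ldots,r$. Its inverse ends each half-edge at $0$ in a tadpole of its own.

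\begin{proof}[Proof of independence for $g\geq3d$] The case $d=0$ is trivial, so let $d\geq1$. A stable graph satisfies $2|E|\geq3|U|$, and therefore $|E|\leq3d\leq g$. By Theorem \ref{key} the forms $\eta_\Gamma$ of all stable $r$-marked graphs of degree $d$ are linearly independent in $\RR^{2d}(\cc_g^{r+1})$. By Theorem \ref{djl} this space is spanned by the equally many forms $\alpha_{\Gamma^\flat}$. Hence the latter are a basis. This settles the case of at least one marked point. Pullback from $\mm_g$ to $\cc_g$ adds an isolated marked vertex to a graph, so the case of $\mm_g$ follows.
\end{proof}

\begin{proof}[Proof of dependence for $g<3d$] By pullback it is enough to treat $\mm_g$. Consider the section $s=\sum_{i=1}^{2d}\kappa(x_i)$ of $\jj$ over $\cc_g^{2d}$. As $\kappa(x_j)-\kappa(x_i)=(2g-2)\delta(x_i,x_j)$, the identities (K1) and (K3) give
\[ s^*\omega_0=-(2g-2)^2\sum_{i<j}h_{ij}+c\sum_ih_{ii}+c'e_1^A \]
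for certain constants $c,c'$. We have $\omega_0^{3d}=0$ because $3d>g$. Expand the equation $\int_{\cc_g^{2d}/\mm_g}(s^*\omega_0)^{3d}=0$ and reduce each term to a contracted graph as in Section \ref{graphs}.

We look at the coefficient of the disjoint union of $d$ theta graphs, which has $2d$ vertices and no loops. Terms containing $e_1^A$ keep a component with two loops. The other terms have $2d$ vertices, and lose at least one unless they are already contracted. So only products of forms $h_{ij}$ with $i<j$ contribute, and the coefficient is a positive integer times $(-(2g-2)^2)^{3d}$. The relation is therefore non-trivial.
\end{proof}

\section{Exact forms and the harmonic volume}\label{exact}

In this last section we prove Theorems \ref{secondary} and \ref{harmonic}. Let $\ell$ be an edge of $\Gamma$ joining distinct vertices $x$ and $y$, with $y$ unmarked. Define $a(\Gamma,\ell)$ by the integral (\ref{alpha}), with the factor belonging to $\ell$ replaced by $\frac1{2\pi}\log G(x,y)$. This is a smooth form. Indeed, near the diagonal $\log G$ is $\log|w|$ plus a smooth function, where $w=y-x$ in a local fiber coordinate, and we may integrate over $w$ first. The equation of currents $\frac1{\pi\sqrt{-1}}\deldelbar\log G=h-\delta_\Delta$ gives
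\[ -2\sqrt{-1}\,\deldelbar\,a(\Gamma,\ell)=\alpha_\Gamma-\alpha_{\Gamma/\ell}\,. \]
For $r\leq1$ every non-loop edge has an unmarked end. We fix a spanning forest of $\Gamma$, with edges $\ell_1,\ldots,\ell_n$, and put
\[ a_\Gamma=\sum_{j=1}^na\big(\Gamma/\{\ell_1,\ldots,\ell_{j-1}\},\,\ell_j\big)\,. \]
The sum of the second variations telescopes, and we obtain (\ref{KGamma}).

\begin{proof}[Proof of Theorem \ref{secondary}] Let $\Gamma$ be contracted, and let $P$ be the partition of $\{1,\ldots,r\}$ given by its components. Let $b_B$ be the first Betti number of the component containing the block $B$, and let $b_j\geq2$ be those of the unmarked components. As $h$ represents the diagonal, whose normal bundle has class $e$, the class of $\alpha_\Gamma$ is
\[ \Delta_P\prod_{B\in P}e(x_B)^{b_B}\prod_je_{b_j-1}\,. \]
Here $\Delta_P$ is the class of the partial diagonal given by $P$, and $x_B$ is any point of the block $B$. This class depends only on the type. For (i) it remains to see that the classes of distinct types are independent, a fact that stably goes back to Looijenga \cite{lo}.

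We use that the monomials of degree $2d$ in the classes $e(x_i)$ and $e_k$ are linearly independent in $H^{2d}(\mm_{g,n},\rr)$ if $3d\leq g$, where $\mm_{g,n}$ parametrizes $n$ distinct points. This follows from the stable cohomology and the stability range of Boldsen and Randal-Williams; see \cite{wahl} and \cite[Theorem 2.1]{cl}. Suppose that $\sum_P\Delta_Pf_P=0$, where the $f_P$ are polynomials in the $e(x_B)$ and $e_k$, not all zero. Choose $P$ with $f_P\neq0$ and with the largest number of blocks. Pull back to the locus $\mm_{g,|P|}$ where two points coincide exactly if they lie in the same block. The other partial diagonals in the sum do not meet this locus. We obtain $f_P\prod_Be(x_B)^{|B|-1}=0$, a contradiction. This proves (i).

For $r\leq1$ each type contains exactly one graph all of whose edges are loops, namely $\overline\Gamma$, and this graph is contracted. So (ii) follows from (i), Theorem \ref{main} and (\ref{KGamma}).
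\end{proof}

\begin{proof}[Proof of Theorem \ref{harmonic}] We may assume that $d\geq1$. By Pulte \cite[Theorem 4.10]{pu}, the section $2I$ is the Abel-Jacobi class of the Ceresa cycle $C_x-C_x^-$. Inversion acts by $-1$ on parallel $3$-forms, so Stokes's theorem shows that $dI$ is a non-zero constant multiple of $m_3$ (cf. \cite[Proposition 3.2 and Remark 9.2]{dj}). By Weyl's first fundamental theorem, $\varpi$ is a linear combination of contractions along trivalent graphs with $2d$ vertices. From (\ref{fubini}) with $r=0$ we get $I^*\varpi=\sum c_\Gamma\eta_\Gamma$, a sum over these graphs in which not all $c_\Gamma$ vanish. By Theorem \ref{key} this form is non-zero. The existence and uniqueness of $P$ and $a$ follow from Theorem \ref{main} and (\ref{KGamma}).

If $I^*\varpi$ is a multiple of $(\kappa^*\omega_0)^d$ then $a=0$ by (K1). For the converse we integrate out the tadpoles, using (\ref{eta}) and the rules of Section \ref{graphs}. A tadpole attached to a vertex $y$ gives
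\begin{equation}\label{tadpole}
\int_x\eta_{xx}\eta_{xy}=(2g-2)h_{0y}+h_{yy}-(2g-1)h_{00}\,.
\end{equation}
A dumbbell, that is, a component consisting of two tadpoles, gives
\begin{equation}\label{dumbbell}
-2g(2g-2)h_{00}-e_1^A=2\,\kappa^*\omega_0\,.
\end{equation}
Suppose that $I^*\varpi$ is not a multiple of $(\kappa^*\omega_0)^d$. Among the graphs with $c_\Gamma\neq0$ choose $\Gamma$ with the largest number $n$ of vertices that are not tadpoles. Then $n>0$.

We compute the coefficient of $\alpha_{\Gamma^\flat}$ in $I^*\varpi$. The graph $\Gamma^\flat$ has $n$ unmarked vertices, all trivalent and without loops. Let $c_{\Gamma'}\neq0$, and expand $\eta_{\Gamma'}$ using (\ref{eta}), (\ref{tadpole}) and (\ref{dumbbell}). A term can contribute only if it has no factor $e_1^A$ and its graph is already contracted, with $n$ trivalent unmarked vertices. This forces the choice of $h_{ij}$ in (\ref{eta}), of $h_{0y}$ in (\ref{tadpole}) and of $h_{00}$ in (\ref{dumbbell}). The graph of that term is $\Gamma'^\flat$, so $\Gamma'=\Gamma$. Hence the coefficient is a non-zero multiple of $c_\Gamma$. As $\Gamma^\flat$ has an edge that is not a loop, we conclude that $a\neq0$.
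\end{proof}

\end{document}
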